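\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ii}{\int_0^\infty}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Traveling waves of a chemotaxis system: a short proof]{A short proof of convergence to traveling waves for a singular chemotaxis system in the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a PDE-ODE chemotaxis system with logarithmic sensitivity on $\R_+=[0,\infty)$, with a prescribed inward flux of cells at $x=0$. Li and Wang proved that solutions starting near a traveling front placed far from the boundary converge to a shift of the front selected by the flux. We give a short proof of their theorem under the same hypotheses. It rests on one weighted energy identity and one damping inequality. The half line is never split into regions, and only one boundary term has to be estimated. Local existence and uniqueness are proved as well.
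\end{abstract}

\subjclass[2020]{35B35, 35B40, 35C07, 35Q92, 92C17}
\keywords{Singular chemotaxis, traveling waves, half space, flux boundary condition, effective velocity, damping estimate}
\maketitle

\section{Introduction}

The subject of this paper is the chemotaxis system
\begin{equation}\label{ks}
\begin{cases}
u_t=[Du_x-\xi u(\ln c)_x]_x,\\
c_t=-\mu uc,
\end{cases}
\end{equation}
where $D,\xi,\mu$ are positive constants. In the angiogenesis model of \cite{LSN}, $u$ is the density of endothelial cells, and $c$ is the concentration of a non-diffusing growth factor that the cells consume. Equations of this kind go back to the work of Keller and Segel \cite{KS} on bands of bacteria.

On the whole line, \eqref{ks} has traveling fronts of every positive speed (see \cite{Wang}). Li and Wang \cite{LW} showed that on the half line a boundary flux singles out one of them. They imposed
\begin{equation}\label{ks-data}
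(u,c)(x,0)=(u_0,c_0)(x),\qquad (Du_x-\xi u(\ln c)_x)(0,t)=\eta(t),
\end{equation}
where $(u_0,c_0)(\infty)=(0,c_+)$ with $c_+>0$, and $\eta(\infty)=\eta_-<0$. The Cole-Hopf type substitution $v=-c_x/(\mu c)$ removes the singularity at $c=0$. With $\chi=\mu\xi$, it leads to
\begin{equation}\label{ph}
\begin{cases}
u_t=(Du_x+\chi uv)_x,\quad v_t=u_x,& x>0,\ t>0,\\
(u,v)(x,0)=(u_0,v_0)(x),\quad (Du_x+\chi uv)(0,t)=\eta(t).
\end{cases}
\end{equation}
The main result of \cite{LW}, restated in Theorems \ref{thm1} and \ref{thm2}, is the convergence of solutions to the selected front.

Let us recall some related work. On $\R$, the stability of fronts with positive end states was proved in \cite{LiT}. Fronts whose density $U$ vanishes at $+\infty$, as it does here, were treated in \cite{JLW} by means of the weight $1/U$. Discontinuous data were allowed in \cite{PW}, and large perturbations of weak fronts with positive end states in \cite{CKKV,CKV}. On the half line, a Dirichlet problem was studied in \cite{MPW} by the method of Matsumura and Mei \cite{MM}, and weak composite waves with a moving inflow boundary were recently studied in \cite{LWYY}. These papers do not cover \eqref{ph}, and the only earlier proof of Theorems \ref{thm1} and \ref{thm2} known to us is that of \cite{LW}.

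That proof estimates the anti-derivatives $(\phi,\psi)$ of the perturbation successively in $L^2$, $H^1$ and $H^2$. At each of the last two levels, the dissipation of $\psi$ is first obtained with the degenerate weight $U$, and is then improved by cutting the half line at the front. The last level also produces the boundary term $\phi_{xt}\phi_{xx}(0,t)/U$, which is expanded and treated by integration by parts in time and trace inequalities. Our argument is shorter for two reasons.

\begin{enumerate}
\item After scaling, $\phi$ solves a heat equation $\phi_t-\phi_{xx}=F$, while $g=\psi_x-\phi$ solves $g_t=-F$ with the same $F$. When the weighted energies of $\phi$ and $g$ are added to that of $\psi$, the indefinite terms form an exact derivative. This one identity controls both $\phi_x$ and $\psi_x$ with the full weight (Lemma \ref{low}).
\item For the higher derivatives, we differentiate the heat equation in $t$ and the equation for $g$ in $x$. The first operation respects the boundary condition, and the second gives an ODE with uniform damping. No boundary term appears, and no intermediate level is needed (Lemma \ref{high}).
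\end{enumerate}
The same pair of equations gives local existence, whose proof is omitted in \cite{LW}, by a short contraction argument.

Several ingredients are borrowed. The anti-derivative set-up, the weight and the shift are those of \cite{LW}, which builds on \cite{JLW,MM}. The variable $g$ is an analogue of the integrated effective velocity used for viscous gas in \cite{VY,HH}, and the equation satisfied by $u-v_x$ was exploited for the present system in \cite{CKV}. The function $\phi_t$ is the perturbation of the effective viscous flux, a device of Hoff \cite{Hoff} that was applied to this system, together with time-differentiated estimates, in \cite{PW}. Controlling high derivatives by a damping inequality is familiar from \cite{MZ}. Our contribution is the identity \eqref{identity} and the way in which these tools are combined.

Section 2 describes the front and states the theorems. Section 3 contains the proofs, which use no result of \cite{LW}.

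\section{Preliminaries and main results}

\noindent{\bf Notations.} We write $\|\cdot\|$ and $\|\cdot\|_m$ for the norms of $L^2(\R_+)$ and $H^m(\R_+)$. For a weight $w$, we put $\|f\|_w=\|\sqrt w f\|$ and $\|f\|_{m,w}=\sum_{k\le m}\|\partial_x^kf\|_w$, and call the corresponding spaces $L^2_w$ and $H^m_w$. A time-dependent weight is evaluated at the same time as the function. Integrals without limits are taken over $x\in\R_+$. Constants $C$ depend only on $D,\chi,\eta_-$, unless stated otherwise. The equation for $u$ and the flux condition are understood in the weak sense, with test functions in $H^1(\R_+)$; the solution constructed below satisfies them almost everywhere.

\subsection{Wave selection}
For $s>0$, let $u_-=s^2/\chi$ and
\begin{equation}\label{front}
U(z)=\frac{u_-}{1+e^{sz/D}},\qquad V(z)=-\frac{U(z)}{s},\qquad \C(z)=c_+\big(1+e^{-sz/D}\big)^{-D/\xi}.
\end{equation}
Then $DU'+\chi UV=-sU$ and $\C'=-\mu V\C$. Hence $(U,\C)(x-st)$ solves \eqref{ks}, and $(U,V)(x-st)$ solves the equations in \eqref{ph}. The flux of this front at $x=0$ tends to $-su_-$ as $t\to\infty$. To match it with $\eta_-$, we fix
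\[
s=(\chi|\eta_-|)^{1/3},\qquad u_-=(\eta_-^2/\chi)^{1/3}.
\]

\subsection{Initial data and main results}
The initial data are compared with a front centered at a large $\beta>0$, through
\begin{equation}\label{Phi}
(\Phi_0,\Psi_0)(x)=-\int_x^\infty\big(u_0(r)-U(r-\beta),\,v_0(r)-V(r-\beta)\big)\,dr.
\end{equation}
We assume that $\eta$ is locally absolutely continuous and that
\begin{equation}\label{eta}
\ii\big(|\eta'(t)|+(1+t)|\eta(t)-\eta_-|\big)\,dt\le\delta.
\end{equation}
The hypothesis on $\eta$ in \cite{LW} implies \eqref{eta} with the same $\delta$: let $t\to\infty$ there and use Fubini's theorem. The shift and the weight are
\begin{gather}
\alpha=\frac1{u_-}\Big(\Phi_0(0)+\ii(\eta-\eta_-)\,dt\Big)-\frac Ds\ln\big(1+e^{-s\beta/D}\big),\label{alpha}\\
w(x,t)=1+e^{sz/D},\qquad z=x-st+\alpha-\beta,\qquad w_0=w(\cdot,0).\notag
\end{gather}
From now on, $U,V,\C$ without an argument are evaluated at this $z$.

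\begin{theorem}\label{thm1}
Let $\eta_-<0$. There is $\varepsilon_0>0$ such that, if \eqref{eta} holds and
\begin{equation}\label{small}
\|\Phi_0\|_{2,w_0}+\|\Psi_0\|_2+\|\Psi_{0x}\|_{1,w_0}+\delta+\beta^{-1}\le\varepsilon_0,\qquad(\|\Phi_0\|_1+\delta)\beta\le1,
\end{equation}
then \eqref{ph} has a unique global solution with
\begin{align*}
u-U&\in C([0,\infty);H^1_w)\cap L^2((0,\infty);H^2_w),\\
v-V&\in C([0,\infty);H^1_w)\cap L^2((0,\infty);H^1_w).
\end{align*}
Moreover, $\sup_{x\in\R_+}|(u-U,v-V)(x,t)|\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\eta_-<0$, $c_+>0$ and $c_0>0$. Define $\Phi_0$ by \eqref{Phi}, and let
\[
\Psi_0(x)=-\frac1\mu\big(\ln c_0(x)-\ln\C(x-\beta)\big).
\]
If \eqref{eta} and \eqref{small} hold, then \eqref{ks}--\eqref{ks-data} has a unique global solution with
\[
\Big(u-U,\ \frac{c_x}{c}-\frac{\C'}{\C}\Big)\in C([0,\infty);H^1_w)\cap L^2((0,\infty);H^1_w),\qquad c-\C\in C([0,\infty);H^2).
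\]
Moreover, $\sup_{x\in\R_+}|(u-U,c-\C)(x,t)|\to0$ as $t\to\infty$.
\end{theorem}

\section{Proofs of the main results}

\subsection{Reformulation of the problem}
Measure $x,\alpha,\beta$ in units of $D/s$, and $t,u,v,\eta$ in units of $D/s^2$, $u_-$, $s/\chi$, $su_-$, respectively. This reduces the problem to $D=\chi=s=u_-=1$ and $\eta_-=-1$, and changes the bounds in \eqref{eta} and \eqref{small} only by constant factors. Now
\begin{equation}\label{weight}
U=-V=\frac1w,\qquad w_x=w_{xx}=-w_t=w-1,\qquad |U'|,|U''|\le U\le1.
\end{equation}
In particular $w$ decreases in time and solves the backward heat equation. We shall use
\begin{equation}\label{sob}
\|f\|_{L^\infty}^2\le2\|f\|\,\|f_x\|\le\|f\|_1^2,\qquad \|f_x\|_w\le\epsilon\|f_{xx}\|_w+C_\epsilon\|f\|_w\quad(\epsilon>0).
\end{equation}
The last inequality holds uniformly in $t$: apply its unweighted version on each interval $(n,n+1)$, where $w$ varies by a factor at most $e$, and sum the squares.

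We look for a solution of the form
\[
u=U+p,\qquad v=-U+q,\qquad p=\phi_x,\qquad q=\psi_x,
\]
where $(\phi,\psi)$ solves
\begin{equation}\label{sys}
\begin{cases}
\phi_t-\phi_{xx}=F:=U(q-p)+pq,\\
\psi_t=\phi_x,\\
\phi(0,t)=A(t),\qquad(\phi,\psi)(\cdot,0)=(\phi_0,\psi_0),
\end{cases}
\end{equation}
with the data
\begin{equation}\label{data}
\begin{gathered}
A(t)=\ln\big(1+e^{-t+\alpha-\beta}\big)-\int_t^\infty(\eta+1)\,d\tau,\\
\phi_0=\Phi_0-B,\qquad\psi_0=\Psi_0+B,\qquad B(x)=\int_0^\alpha U(x+r-\beta)\,dr.
\end{gathered}
\end{equation}
Such a pair $(u,v)$ solves \eqref{ph}. Indeed, $U'=U^2-U$ gives $u_x+uv=\phi_t-U$, so that $u_t=(u_x+uv)_x$. Also $v_t=U'+p_x=u_x$. The flux at $x=0$ is $A'-U|_{x=0}=\eta$, and the initial condition holds because $B'(x)=U(x+\alpha-\beta)-U(x-\beta)$.

For a compact interval $I$, let $X(I)$ be the class of pairs $(\phi,\psi)$ with
\[
\phi\in C(I;H^2_w),\quad\phi_t\in L^2(I;H^1_w),\quad\psi\in C(I;L^2),\quad q\in C(I;H^1_w).
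\]
We measure the solution and the boundary data by
\[
N(t)=\|\phi\|_{2,w}+\|\psi\|+\|q\|_{1,w},\qquad a(t)=|A|+|A'|+|A''|,\qquad\gamma=\ii a\,dt.
\]
Then $|\phi|,|\psi|,|p|,|q|\le N$ by \eqref{sob}, and $|A|,|A'|\le\gamma$.

\begin{theorem}\label{global}
Suppose that $\alpha\le\beta$ and $\phi_0(0)=A(0)$. If $N(0)^2+\gamma$ is sufficiently small, then \eqref{sys} has a solution that belongs to $X([0,T])$ for every $T>0$. For all $t\ge0$ it satisfies
\begin{equation}\label{apriori}
N(t)^2+\int_0^t\big(\|p\|_{2,w}^2+\|q\|_{1,w}^2\big)\,d\tau\le C\big(N(0)^2+\gamma\big).
\end{equation}
Moreover, $p$, $q$ and $\psi$ tend to zero uniformly in $x$ as $t\to\infty$.
\end{theorem}

The first lemma shows that this theorem applies to the data \eqref{data}.

\begin{lemma}\label{init}
Under \eqref{eta} and \eqref{small} with $\varepsilon_0$ small, we have $\alpha\le\beta$, $\phi_0(0)=A(0)$ and $N(0)^2+\gamma\le C\varepsilon_0$.
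\end{lemma}

\begin{proof}
Since $B(0)=\alpha-\ln(1+e^{\alpha-\beta})+\ln(1+e^{-\beta})$, the condition $\phi_0(0)=A(0)$ is exactly \eqref{alpha}. By \eqref{alpha} and \eqref{small},
\[
|\alpha|\le C(\|\Phi_0\|_1+\delta+e^{-\beta})\le C/\beta\le1.
\]
Hence $\gamma\le C(\delta+e^{-\beta})$ by \eqref{eta}. Also $|B|+|B'|+|B''|\le C|\alpha|/w_0$ by \eqref{weight}, so
\[
\|B\|_{2,w_0}^2\le C\alpha^2\int\frac1{w_0}=C\alpha^2\ln(1+e^{\beta-\alpha})\le\frac C\beta.
\]
The bound on $N(0)$ now follows from \eqref{data} and \eqref{small}.
\end{proof}

For the rest of this subsection we assume $\alpha\le\beta$ and $\gamma\le1$. Thus $w(0,t)\le2$, $\|e^{-x}\|_w\le C$ and $|A'|^2\le a$. Theorem \ref{global} will follow from the next two propositions.

\begin{proposition}[Local existence]\label{local}
There is an absolute constant $T_0>0$ with the following property. Given data at any time $t_0\ge0$ with $N(t_0)\le1$ and $\phi(0,t_0)=A(t_0)$, the equations and the boundary condition in \eqref{sys} have a solution in $X([t_0,t_0+T_0])$ with these data.
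\end{proposition}

\begin{proposition}[A priori estimate]\label{est}
If $(\phi,\psi)\in X([0,T])$ solves \eqref{sys} and $N\le1/54$ on $[0,T]$, then \eqref{apriori} holds on $[0,T]$, with $C$ independent of $T$.
\end{proposition}

Both proofs use the following form of the classical $L^2$ theory of the heat equation.

\begin{lemma}\label{heat}
Let $I=[t_0,t_1]$, $y_*\in L^2_w$ and $f\in L^1(I;L^2_w)$. The problem
\[
y_t-y_{xx}=f,\qquad y(0,t)=0,\qquad y(\cdot,t_0)=y_*
\]
has a unique weak solution $y\in C(I;L^2_w)\cap L^2(I;H^1_w)$, and
\begin{gather}
\frac12\frac d{dt}\|y\|_w^2+\|y_x\|_w^2=\int wfy,\label{heat1}\\
\sup_I\|y\|_w+\|y_x\|_{L^2(I;L^2_w)}\le C\big(\|y_*\|_w+\|f\|_{L^1(I;L^2_w)}\big).\label{heat2}
\end{gather}
\end{lemma}

\begin{proof}
On $I$ the weight is comparable to $e^x$, and $e^{x/2}y$ has to solve an unweighted Dirichlet problem for $\partial_t-\partial_x^2+\partial_x-\frac14$. For $f\in L^2(I;L^2_w)$, the variational theory \cite[Chapter 3]{LM} therefore gives a unique solution in the stated class, and allows us to test with $wy$. The terms containing derivatives of $w$ add up to $\frac12\int(w_t+w_{xx})y^2=0$. This proves \eqref{heat1}, and hence \eqref{heat2}. The case $f\in L^1(I;L^2_w)$ follows by density.
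\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $I=[t_0,t_0+T]$ with $T\le1$, and mark values at $t_0$ by a star. Let $Z$ be the Banach space of all $f\in C(I;H^1_w)$ for which
\[
\|f\|_Z=\sup_I\|f\|_{1,w}+\|f_t\|_{L^2(I;L^2_w)}<\infty.
\]
By \eqref{weight} and \eqref{sob},
\begin{equation}\label{alg}
\|Uf\|_Z\le C\|f\|_Z,\qquad\|f_1f_2\|_Z\le C\|f_1\|_Z\|f_2\|_Z.
\end{equation}

Given $G\in Z$ with $G(t_0)=F_*$, let $y$ be the solution from Lemma \ref{heat} with
\[
f=G_t+(A'-A'')e^{-x},\qquad y_*=\phi_{*xx}+F_*-A'(t_0)e^{-x},
\]
and set
\[
\phi=\phi_*+\int_{t_0}^t(y+A'e^{-x})\,d\tau,\qquad\psi=\psi_*+\int_{t_0}^t\phi_x\,d\tau.
\]
Then $\phi(0,t)=A(t)$. The distribution $\phi_t-\phi_{xx}-G$ has zero time derivative and vanishes at $t_0$, so $\phi_t-\phi_{xx}=G$. Consequently
\begin{align*}
p_t&=y_x-A'e^{-x},& p_x&=y+A'e^{-x}-G,\\
q_t&=p_x,& q&=q_*+\phi-\phi_*-\int_{t_0}^tG\,d\tau.
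\end{align*}
These formulas show that $(\phi,\psi)\in X(I)$ and $p,q\in Z$. Since $w$ decreases in time, each of
\[
\|G_t\|_{L^1(I;L^2_w)},\qquad\sup_I\|G-F_*\|_w,\qquad\sup_I\Big\|\int_{t_0}^tG\,d\tau\Big\|_{1,w}
\]
is at most $C\sqrt T\|G\|_Z$. The same formulas and \eqref{heat2} thus give
\[
\|p\|_Z+\|q\|_Z\le C\big(1+\sqrt T\|G\|_Z\big).
\]
For two sources $G$ and $\tilde G$, the initial and boundary data cancel in the difference, and we get
\[
\|p-\tilde p\|_Z+\|q-\tilde q\|_Z\le C\sqrt T\|G-\tilde G\|_Z.
\]

Define $\T G=U(q-p)+pq$, so that $(\T G)(t_0)=F_*$. By \eqref{alg}, there is an absolute constant $M\ge1+\|F_*\|_Z$ such that
\[
\|\T G\|_Z\le M,\qquad\|\T G-\T\tilde G\|_Z\le M\sqrt T\|G-\tilde G\|_Z
\]
whenever $\|G\|_Z,\|\tilde G\|_Z\le T^{-1/2}$. For $T=T_0:=(2M)^{-2}$, the map $\T$ is a contraction of the nonempty closed set $\{G\in Z:G(t_0)=F_*,\ \|G\|_Z\le M\}$. Its fixed point gives the solution.
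\end{proof}

We turn to Proposition \ref{est}, whose hypotheses are assumed in the next two lemmas. Put
\[
g=q-\phi,\qquad h=g_x=q_x-p,\qquad y=\phi_t-A'e^{-x}.
\]
As $q_t=\phi_{xx}$, the system \eqref{sys} yields
\begin{equation}\label{three}
g_t=-F,\qquad h_t=-F_x,\qquad y_t-y_{xx}=F_t+(A'-A'')e^{-x},\qquad y(0,t)=0.
\end{equation}
Here $p,q\in Z$ on $I=[0,T]$, so $F\in Z$ by \eqref{alg}. Hence $y=p_x+F-A'e^{-x}$ lies in the class of Lemma \ref{heat}, and $p_{xx}=p_t-F_x\in L^2(I;L^2_w)$. This regularity justifies the computations below.

\begin{lemma}\label{low}
The energy $E_0=\frac12\|\phi\|_w^2+\frac12\|g\|_w^2+\|\psi\|^2$ satisfies
\begin{equation}\label{E0}
E_0'+\frac1{36}\big(\|p\|_w^2+\|q\|_w^2\big)\le a.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weight}, \eqref{sys} and \eqref{three},
\begin{align*}
\tfrac12(w\phi^2)_t+wp^2&=\big[w\phi p-\tfrac12(w-1)\phi^2\big]_x+w\phi F,\\
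\tfrac12(wg^2)_t+\tfrac12(w-1)g^2&=-wgF,\\
(\psi^2)_t&=2\psi p.
\end{align*}
We add these equations. Since $\phi-g=2\phi-q$, $wF=q-p+wpq$ and
\[
(2\phi-q)(q-p)+2\psi p=(2\phi\psi-\phi^2)_x+pq-q^2,
\]
the result is
\begin{equation}\label{identity}
\begin{split}
&\Big(\frac{w\phi^2+wg^2}2+\psi^2\Big)_t+\Big(wp^2-pq+q^2+\frac{w-1}2g^2\Big)\\
&\qquad=\Big[\phi\Big(wp-\frac{w+1}2\phi+2\psi\Big)\Big]_x+w(2\phi-q)pq.
\end{split}
\end{equation}
The second bracket on the left is at least $\frac12(wp^2+q^2+(w-1)g^2)$. Integration by parts, with $(w-1)_x=w-1$, gives
\[
\int(w-1)\phi^2=-(w-1)\phi^2\big|_{x=0}-2\int(w-1)\phi p,
\]
and hence the Hardy inequality $\int(w-1)\phi^2\le4\|p\|_w^2$. As $q^2\le2g^2+2\phi^2$, it follows that
\[
\|p\|_w^2+\|q\|_w^2\le9\int\big(wp^2+q^2+(w-1)g^2\big).
\]
Now integrate \eqref{identity} over $\R_+$. The boundary term has the factor $\phi(0,t)=A(t)$, and is at most $6N|A|$. The cubic term is at most $3N\|p\|_w\|q\|_w$. Therefore
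\[
E_0'+\Big(\frac1{18}-\frac{3N}2\Big)\big(\|p\|_w^2+\|q\|_w^2\big)\le6N|A|,
\]
and $N\le1/54$ gives \eqref{E0}.
\end{proof}

\begin{lemma}\label{high}
There is $\nu>0$ such that $E_1=\|y\|_w^2+\|h\|_w^2$ satisfies
\begin{equation}\label{E1}
E_1'+\nu\big(\|p\|_{2,w}^2+\|q\|_{1,w}^2\big)\le C\big(\|p\|_w^2+\|q\|_w^2+a\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=|p|+|p_x|+|q|$. The functions $u$ and $v$ are bounded, and
\[
F_x=uq_x+vp_x+U'(q-p),\qquad F_t=up_x+vp_t-U'(q-p).
\]
Since $q_x=h+p$, $p_t=y_x-A'e^{-x}$ and $y=p_x+F-A'e^{-x}$, we obtain
\[
|F_x-uh|\le CR,\qquad|F_t|\le C\big(R+|y_x|+|A'|e^{-x}\big),\qquad\|y\|_w\le C\big(\|R\|_w+|A'|\big)\le C.
\]
So \eqref{three} and \eqref{heat1} give
\[
\frac12\frac d{dt}\|y\|_w^2+\|y_x\|_w^2\le C\|y\|_w\big(\|R\|_w+\|y_x\|_w+a\big)\le\frac12\|y_x\|_w^2+C\big(\|R\|_w^2+a\big).
\]
Multiplying $h_t=-F_x$ by $wh$ and integrating, we find
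\[
\frac12\frac d{dt}\|h\|_w^2+\int\Big(\frac{w-1}2+wu\Big)h^2\le C\|R\|_w\|h\|_w\le\frac18\|h\|_w^2+C\|R\|_w^2.
\]
The coefficient of $h^2$ equals $\frac12(w+1)+wp$, which is at least $w/4$. Adding the two inequalities,
\[
E_1'+\|y_x\|_w^2+\tfrac14\|h\|_w^2\le C\big(\|R\|_w^2+a\big).
\]
On the other hand, $p_{xx}=y_x-A'e^{-x}-F_x$ and $q_x=h+p$ imply
\[
\|p\|_{2,w}^2+\|q\|_{1,w}^2\le C\big(\|y_x\|_w^2+\|h\|_w^2+\|R\|_w^2+a\big).
\]
Hence $E_1'+2\nu(\|p\|_{2,w}^2+\|q\|_{1,w}^2)\le C(\|R\|_w^2+a)$ for some $\nu>0$. By \eqref{sob}, the term $C\|p_x\|_w^2$ on the right is at most $\nu\|p_{xx}\|_w^2+C\|p\|_w^2$, and \eqref{E1} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{est}]
Let $E=KE_0+E_1$. For a large constant $K$, \eqref{E0} and \eqref{E1} give
\begin{equation}\label{E}
E'+\nu\big(\|p\|_{2,w}^2+\|q\|_{1,w}^2\big)\le Ca.
\end{equation}
Recall that
\[
q=g+\phi,\qquad q_x=h+p,\qquad\phi_{xx}=y+A'e^{-x}-F,\qquad|F|\le C(|p|+|q|).
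\]
These relations show that $E\le C(N^2+\gamma)$. Together with $\|p\|_w\le\epsilon\|\phi_{xx}\|_w+C_\epsilon\|\phi\|_w$ for a small $\epsilon$, they also show that $N^2\le C(E+\gamma)$. Integrating \eqref{E} in time proves \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Take $N(0)^2+\gamma$ so small that it and the right side of \eqref{apriori} are both less than $54^{-2}$. By Proposition \ref{est}, the continuous function $N$ cannot reach $1/54$ while the solution exists. Proposition \ref{local} therefore extends the solution indefinitely in steps of length $T_0$, and \eqref{apriori} holds for all $t$.

By \eqref{apriori}, the functions $p$, $q$, $p_t=p_{xx}+F_x$ and $q_t=p_x$ belong to $L^2((0,\infty);L^2)$. Thus $\|p\|^2+\|q\|^2$ and its derivative are integrable in time, so $\|p\|+\|q\|\to0$. As $N$ is bounded, the first inequality in \eqref{sob}, applied to $p$, $q$ and $\psi$, gives the uniform convergence.
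\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{init} and Theorem \ref{global} give existence, regularity and convergence, since $(u-U,v-V)=(p,q)$.

We prove uniqueness in a larger class. Let $(u_i,v_i)$, $i=1,2$, be solutions of the scaled problem with $(u_i-U,v_i-V)\in C([0,T];H^1)$. They are bounded. Their difference $(P,Q)$ satisfies $Q_t=P_x$ and $P_t=(P_x+u_1Q+v_2P)_x$, with zero flux at $x=0$. Testing with $(P,Q)$ gives
\[
\frac12\frac d{dt}\big(\|P\|^2+\|Q\|^2\big)+\|P_x\|^2=\int P_x(Q-u_1Q-v_2P)\le\|P_x\|^2+C\big(\|P\|^2+\|Q\|^2\big),
\]
where $C$ depends on the two solutions. By Gronwall's inequality, $P=Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We return to the original units. With $v_0=-c_{0x}/(\mu c_0)$, the two definitions of $\Psi_0$ agree, so Theorem \ref{thm1} provides $(u,v)$. The function $\psi$ constructed above belongs to $C([0,\infty);H^2)$, tends to zero uniformly, and satisfies $\psi_t=u-U$ and $\psi_x=v-V$. By \eqref{data} and $\C'/\C=-\mu V$,
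\[
\psi(x,0)=\Psi_0(x)-\int_0^\alpha V(x+r-\beta)\,dr=-\frac1\mu\ln\frac{c_0(x)}{\C(x+\alpha-\beta)}.
\]
Set $c=\C e^{-\mu\psi}$. Then $c(\cdot,0)=c_0$, $(\ln c)_t=-\mu u$ and $(\ln c)_x=-\mu v$. So $(u,c)$ solves \eqref{ks}--\eqref{ks-data}, and $c_x/c-\C'/\C=-\mu(v-V)$ has the required regularity. Since $\C$ and all its derivatives are bounded, $c-\C=\C(e^{-\mu\psi}-1)$ belongs to $C([0,\infty);H^2)$ and tends to zero uniformly.

Finally, any solution in the stated class gives a solution of \eqref{ph} in the uniqueness class of the preceding proof. This determines $u$, and then $c=c_0\exp(-\mu\int_0^tu\,d\tau)$.
\end{proof}

\end{document}
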